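\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\nrmF}[1]{\|#1\|_F}
\newcommand{\eps}{\varepsilon_M}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Reorthogonalized Block Classical Gram--Schmidt with One Synchronization and No Rank Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reorthogonalized block classical Gram--Schmidt (BCGS2) is known to be stable when the diagonal blocks of $R$ are far enough from singular. This hypothesis is removed by a deterministic $O(\eps)$ correction to at most $n$ rows of each block, where $\eps$ is the machine unit. For every $m\times n$ matrix $A$ with $m\ge n$, of any rank, two projections per block then give $\nrm{I-Q^TQ}=O(\eps)$ and a columnwise backward error $O(\eps)$. The method needs only one synchronization per block. The best earlier results for this family require $\kappa_2(A)=O(\eps^{-1/2})$ with one synchronization, or $\kappa_2(A)=O(\eps^{-1})$ with two.

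For uncorrected BCGS2 we prove stability under a condition on $\kappa_2(A)$ that, for block size one, gains a factor $\sqrt n$ and is optimal up to a constant in the normwise error model. A $2\times2$ example in IEEE arithmetic shows that no number of further projections can replace the correction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $A=(a_1,\ldots,a_n)\in\Real^{m\times n}$, $m\ge n$, be partitioned as $A=(A_1,\ldots,A_s)$, where $A_k$ has $p_k\le p$ columns. We wish to compute, one block column at a time, a decomposition
\[
A=QR
\]
with $Q\in\Real^{m\times n}$ left orthogonal and $R=(r_1,\ldots,r_n)$ upper triangular. Nothing is assumed about the rank of $A$.

The algorithm BCGS2 projects each block twice against the earlier columns of $Q$, and follows each projection by a local Q--R factorization. For $p=1$ it was analyzed by Abdelmalek \cite{Abd71} and Giraud et al.\ \cite{Gir05}. Let $u=\eps L(m,n,p)$ bound the relative error of each matrix operation in the algorithm. Barlow and Smoktunowicz \cite{BaSm13} proved that the residual $A-QR$ is small and that $\nrm{I-Q^TQ}=O(\sqrt s\,u)$, under a hypothesis that amounts to
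\begin{equation}
k\,u\,\nrm{A_k}\nrm{R_{kk}^{-1}}\le \mbox{const},\qquad k=2,\ldots,s,
\label{eq:BS}
\end{equation}
or under a related hypothesis on the triangular factors of the second pass.

Later analyses keep a hypothesis of this kind and lower the cost; see the survey \cite{CLRT22}. When the rows are distributed, a \emph{synchronization} is one sweep up and down a reduction tree. A block inner product and a tall, skinny Q--R factorization (TSQR) each take one, so BCGS2 takes four per block. Barlow \cite{Bar24} and Carson, Lund, Ma and Oktay \cite{CLMO24} allow cheaper local factorizations. Carson and Ma \cite{CaMa24} obtain $O(\eps)$ loss of orthogonality with one synchronization per block if $O(\eps)\kappa_2^2(A)\le1$, and with two if $O(\eps)\kappa_2(A)\le1$. In \cite[\S1]{CLMO24} the ideal block Gram--Schmidt method is described as having one synchronization per block, $O(\eps)$ errors, and no condition on $A$ except possibly $\kappa_2(A)=O(\eps^{-1})$. The authors knew of no such method.

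Rank deficiency has been handled in other ways. Daniel, Gragg, Kaufman and Stewart \cite{DGKS76} iterate on a single vector and restart from a coordinate vector if it vanishes. Stewart \cite{Stew08} uses random replacements and falls back on work column by column. In both, the number of projections depends on the data. He and Shao \cite{HeSh26} replace the projection by a generalized Householder transformation built from a leading square submatrix of the basis, and prove that one such step is unconditionally stable. Their bound multiplies the incoming loss of orthogonality by a factor greater than one, so iterating it gives a constant exponential in $s$. Dreier and Engwer \cite{DrEn22} reach one synchronization by storing a tree of local bases. Their scheme inherits its stability from the routine used at the nodes, such as Householder Q--R.

We add to BCGS2 a \emph{guard}, which uses no communication and $O(n^3)$ operations in total. Our main result, Theorem \ref{thm:main}, is that for every $A$ the computed factors then satisfy
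\begin{eqnarray}
\nrm{I-Q^TQ}&\le&11\sqrt s\,u, \label{eq:orth}\\
\nrm{a_j-Qr_j}&\le&1640\sqrt p\,s\,u\,\nrm{a_j},\qquad j=1,\ldots,n. \label{eq:res}
\end{eqnarray}
No higher order terms are omitted. The theorem includes a version with one synchronization per block and the same four large matrix products as BCGS2. Since (\ref{eq:orth})--(\ref{eq:res}) also imply $\nrm{A^TA-R^TR}=O(\eps)\nrm A^2$, that version meets all the requirements in \cite{CLMO24}, without the exception on $\kappa_2(A)$. It reads one block ahead. Theorem \ref{thm:tree} removes the look-ahead by using the tree of \cite{DrEn22}.

We also sharpen the theory of BCGS2 itself. As a condition on $\kappa_2(A)$, (\ref{eq:BS}) asks that $su\,\kappa_2(A)$ be small. Theorem \ref{thm:kappa} shows that it is enough for $\sqrt{ps}\,u\,\kappa_2(A)$ to be small. Theorems \ref{thm:sharp} and \ref{thm:ieee} give lower bounds.

Our assumptions on the arithmetic are the usual ones. There is no underflow or overflow. Matrix products satisfy
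\begin{equation}
\nrm{\mathrm{fl}(C\pm XY)-(C\pm XY)}\le u(\nrm C+\nrm X\nrm Y).
\label{eq:E1}
\end{equation}
As in \cite{BaSm13}, for $Y$ with at most $p$ columns, $[V,T]=\mathbf{local\_qr}(Y)$ returns $V$ and an upper triangular $T$ with
\begin{equation}
\nrm{I-V^TV}\le u,\qquad \nrm{Y-VT}\le u\nrm Y.
\label{eq:E2}
\end{equation}
Cholesky factorization of a positive definite $\Gamma$ of order at most $p$ with $\kappa_2(\Gamma)\le2$ succeeds. Its factor $T$, and the computed solution $X$ of $XT=Y$, satisfy
\begin{equation}
\nrm{T^TT-\Gamma}\le u\nrm\Gamma,\qquad \nrm{XT-Y}\le u\nrm X\nrm T.
\label{eq:E3}
\end{equation}
With conventional multiplication and Householder Q--R these hold for $L=O(m\sqrt{np}+mp^{3/2})$; see \cite[\S\S3.5, 8.1, 10.1, 19.3]{Hig02}. The remaining operations are treated in \S\ref{sec:alg}. Throughout we assume
\begin{equation}
su\le10^{-5},
\label{eq:small}
\end{equation}
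which restricts only the dimensions and the precision, and we put
\[
\omega=11\sqrt s\,u,\qquad \delta=400\,su.
\]
Taking $u$ to be a power of two makes $\delta$ a machine number.

The algorithms are given in \S\ref{sec:alg}, the error analysis and lower bounds in \S\ref{sec:err}, and conclusions in \S\ref{sec:concl}.

\section{Guarded Block Gram--Schmidt}
\label{sec:alg}

One step takes a nearly left orthogonal $U\in\Real^{m\times t}$ and a block $B$ with $\nrm B\le1$. When discussing one step we write $p$ for the width of $B$, so $t+p\le n$. In the first step $t=0$ and $U$ is empty.

BCGS2 can fail when the projected block $Y_0=B-UU^TB$ has singular values at the level of the rounding errors. Normalization then magnifies errors that may lie in the range of $U$. Now if $Z\in\Real^{m\times p}$ is left orthogonal, then
\[
\smin(Y_0+ZW)\ge\smin(Z^TY_0+W),
\]
and a $p\times p$ matrix $W$ of norm at most $\delta$ can make the right side at least $\delta$. If also $U^TZ=0$, the correction adds nothing in the range of $U$. Such a $Z$ can be found from the first $t+p$ rows of $U$ alone.

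Specifically, $\mathbf{null\_basis}(U,p)$ computes the Givens Q--R factorization of those rows, forms the last $p$ columns of the square orthogonal factor, and pads them with zeros.

\medskip
\noindent{\bf Function 2.1 [The guard]}
\begin{tabbing}
\textbf{function} $Y_1$ = {\em guard}($U,Y_0$)\\
$Z=\mathbf{null\_basis}(U,p)$; \ $M=Z^TY_0$;\\
compute the singular value decomposition $M=X_L\Sigma X_R^T$;\\
$W=X_L\max(\delta I-\Sigma,0)X_R^T$; \ $Y_1=Y_0+ZW$;\\
\textbf{end} {\em guard}
\end{tabbing}

In \textbf{null\_basis}, entry $(i,j)$ is eliminated by a rotation in the plane $(j,i)$. That rotation depends only on the leading $i\times j$ submatrix of $Q$, so it is reused in later steps, and all calls together cost $O(n^3)$ operations. Rotations with equal $i+j$ are disjoint, so there are fewer than $2n$ stages. Both the factorization and the application of the rotations therefore have columnwise relative backward error $O(n\eps)$ \cite[\S19.6]{Hig02}. The resulting errors in $Z$ and $U^TZ$ are $O(n^{3/2}\eps)$, so for $L$ as above
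\begin{equation}
\nrm{I-Z^TZ}\le u,\qquad \nrm{U^TZ}\le u\nrm U.
\label{eq:E4}
\end{equation}
The computed singular values are exact for a nearby matrix $\tilde M=\tilde X_L\Sigma\tilde X_R^T$, and the computed singular vectors are close to the orthogonal matrices $\tilde X_L,\tilde X_R$ \cite[\S\S5.5.8, 8.6]{GoVa96}. We include in $L$ the modest function of $p$ that appears in these bounds. With $\tilde W=\tilde X_L\max(\delta I-\Sigma,0)\tilde X_R^T$, we then have
\begin{equation}
\nrm{M-\tilde M}\le u\nrm M,\quad \nrm{W-\tilde W}\le u\delta,\quad
\nrm{\tilde W}\le\delta,\quad \smin(\tilde M+\tilde W)\ge\delta.
\label{eq:E5}
\end{equation}

\medskip
\noindent{\bf Function 2.2 [One step of guarded BCGS2]}
\begin{tabbing}
\textbf{function} $[Q_B,R_B,S_B]$ = {\em guarded\_step}($U,B$)\\
$S_1=U^TB$; \ $Y_0=B-US_1$; \ $Y_1=\mathbf{guard}(U,Y_0)$;\\
$[V,R_1]=\mathbf{local\_qr}(Y_1)$;\\
$S_2=U^TV$; \ $Y_2=V-US_2$; \ $[Q_B,R_2]=\mathbf{local\_qr}(Y_2)$;\\
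$S_B=S_1+S_2R_1$; \ $R_B=R_2R_1$;\\
\textbf{end} {\em guarded\_step}
\end{tabbing}

To arrange $\nrm B\le1$ we scale the columns. If $a_j\ne0$, its computed norm gives a power of two $d_j$ with
\[
\sqrt p\,\nrm{a_j}\le d_j\le4\sqrt p\,\nrm{a_j}.
\]
If $a_j=0$, let $d_j=0$. Let $D_k$ be the diagonal matrix of these numbers for block $k$, and let $D_k^+$ be its pseudoinverse. Then $B=A_kD_k^+$ is computed exactly, $A_k=BD_k$, and $\nrm B\le1$.

\medskip
\noindent{\bf Function 2.3 [Guarded BCGS2]}
\begin{tabbing}
\textbf{function} $[Q,R]$ = {\em guarded\_BCGS2}($A$)\\
$Q=[\,]$; \ $R=[\,]$;\\
\textbf{for} \= $k=1:s$\\
\> $[Q_B,R_B,S_B]=\mathbf{guarded\_step}(Q,A_kD_k^+)$;\\
\> $R=\left(\begin{array}{cc}R&S_BD_k\\0&R_BD_k\end{array}\right)$; \ $Q=(Q,\ Q_B)$;\\
\textbf{end};\\
\textbf{end} {\em guarded\_BCGS2}
\end{tabbing}

Without the guard and the scaling, this is the BCGS2 of \cite{BaSm13}.

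We turn to the number of synchronizations. Let the rows be divided among $P$ processors, each holding at least $n$ consecutive rows, placed at the leaves of a binary tree of height $h$. The guard is then local to the first processor.

The product $U^TV$ appears to need a reduction of its own, after the TSQR that produces $V$. It can instead be carried up the same tree, in the way that communication-avoiding Q--R applies its tree to trailing columns \cite{DGHL12}. Below, $Y_i$ and $X_i$ denote the rows held by leaf $i$.

\medskip
\noindent{\bf Function 2.4 [$Y=VT$ and $C=V^TX$ in one synchronization]}
\begin{tabbing}
\textbf{function} $[V,T,C]$ = {\em fused\_qr}($Y,X$)\\
at \= each leaf $i$: \ $[G_i,T_i]=\mathbf{local\_qr}(Y_i)$; \ $C_i=G_i^TX_i$;\\
at each interior node $i$ with children $a,b$, going up:\\
\> $[G_i,T_i]=\mathbf{local\_qr}\left(\begin{array}{c}T_a\\T_b\end{array}\right)$; \ $C_i=G_i^T\left(\begin{array}{c}C_a\\C_b\end{array}\right)$;\\
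send the root's $T$ and $C$ down the tree;\\
in the same sweep, multiply the factors $G_i$ from root to leaves to form $V$;\\
\textbf{end} {\em fused\_qr}
\end{tabbing}

\begin{lemma}
\label{lem:fused}
Let Function 2.4 use Householder Q--R and conventional multiplication, and let $X$ have at most $n$ columns. For a suitable $L=O(m\sqrt{np}+mp^{3/2})$, the computed $V$ and $T$ satisfy \eqref{eq:E2}, and $\nrm{C-V^TX}\le u\nrm X$. The last bound also holds separately for any subset of the columns of $X$.
\end{lemma}

\pf
Let $G^{(l)}$, $0\le l\le h$, be the block diagonal matrix of the factors computed at level $l$, with identity blocks for results that pass through that level. Let $T^{(l)}$ be the stack of triangular factors after level $l$, and let $T^{(-1)}=Y$. The diagonal blocks have at most $m_l$ rows, where $m_0=m$ and $m_l=2p$ for $l\ge1$. Since $h<m/p$, we have $\sum_l m_l\le3m$.

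By \cite[Theorem 19.4 and (19.13)]{Hig02}, applied to each block, there is an exactly left orthogonal block diagonal $\tilde G^{(l)}$ with
\[
\nrmF{T^{(l-1)}-\tilde G^{(l)}T^{(l)}}=O(m_lp\,\eps)\nrmF{T^{(l-1)}},\qquad
\nrm{G^{(l)}-\tilde G^{(l)}}=O(m_lp^{3/2}\eps).
\]
Multiplying a matrix $X'$ by $G^{(l)}$ or its transpose incurs an error $O(m_l\sqrt p\,\eps)\nrmF{X'}$, and here $\nrmF{X'}\le\sqrt n\,\nrm{X'}$. Thus the relative errors in the two-norm, summed over all levels, are $O(\eta)$ with $\eta=m(\sqrt{np}+p^{3/2})\eps$. For the left orthogonal matrix $\tilde G=\tilde G^{(0)}\cdots\tilde G^{(h)}$, telescoping gives
\[
\nrm{Y-\tilde GT}=O(\eta)\nrm Y,\quad \nrm{V-\tilde G}=O(\eta),\quad \nrm{C-\tilde G^TX}=O(\eta)\nrm X.
\]
These imply the stated bounds. The last assertion holds because the columns of $X$ are processed independently.
\qed

The other two reductions are removed by known devices. The second local factorization is replaced by a Pythagorean Cholesky factorization \cite{CLR21}. The next $S_1$ is recovered from inner products with $U$ and $V$ \cite{Yam20,CaMa24}. We let $A_{s+1}$ be empty.

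\medskip
\noindent{\bf Function 2.5 [Guarded BCGS2 with one synchronization per block]}
\begin{tabbing}
\textbf{function} $[Q,R]$ = {\em guarded\_BCGS2\_1s}($A$)\\
$Q=[\,]$; \ $R=[\,]$; \ $S_1=[\,]$; \ compute $D_1$;\\
\textbf{for} \= $k=1:s$\\
\> $U=Q$; \ $B=A_kD_k^+$; \ $Y_0=B-US_1$; \ $Y_1=\mathbf{guard}(U,Y_0)$;\\
\> in \= one synchronization:\\
\>\> $[V,R_1,(S_2^T,\ J)]=\mathbf{fused\_qr}(Y_1,(U,\ A_{k+1}))$;\\
\>\> $H=U^TA_{k+1}$; \ compute $D_{k+1}$;\\
\> $R_2=\mathbf{chol}(I-S_2^TS_2)$; \ $Y_2=V-US_2$; \ solve $Q_BR_2=Y_2$;\\
\> $S_B=S_1+S_2R_1$; \ $R_B=R_2R_1$; \ extend $Q$ and $R$ as in Function 2.3;\\
\> solve $R_2^TK=J-S_2^TH$; \ $S_1=\left(\begin{array}{c}H\\K\end{array}\right)D_{k+1}^+$;\\
\textbf{end};\\
\textbf{end} {\em guarded\_BCGS2\_1s}
\end{tabbing}

Counting the one for $D_1$, there are $s+1$ synchronizations, with messages of $O(np)$ words. Functions 2.3 and 2.5 both take $4mn^2+O(mnp+n^3)$ operations.

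\section{Error analysis of guarded BCGS2}
\label{sec:err}

We first bound the errors of one step and then sum them over the blocks. The quantity that controls the sum is $\nrm{S_2}$.

\subsection{Error Bounds for One Step}

The lemmas of this subsection apply both to Function 2.2 and to one pass through the loop of Function 2.5. They allow the guard to be skipped, in which case $W=0$ and $Y_1=Y_0$. All symbols denote computed quantities. With $E=I-U^TU$, assume
\begin{equation}
\nrm E\le\omega,\qquad \nrm B\le1,\qquad \nrm{S_1-U^TB}\le10u.
\label{eq:H}
\end{equation}
By (\ref{eq:small}), $\omega\le1.1\cdot10^{-4}$ and $\delta\le0.004$. Hence $U$, $V$ and $Z$ have norm at most $1.0001$, $\nrm{S_1}\le1.001$, and $\nrm{I-UU^T}\le1$. By (\ref{eq:E1}) or Lemma \ref{lem:fused},
\begin{equation}
S_2=U^TV+\Delta,\qquad \nrm\Delta\le1.1u.
\label{eq:S2}
\end{equation}

\begin{lemma}
\label{lem:first}
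Assume \eqref{eq:H}. Then $\nrm{R_1}\le1.01$, $\nrm{ZW}\le\delta+0.01u$, and
\begin{gather}
VR_1=B-US_1+ZW+F_1,\qquad \nrm{F_1}\le4.3u, \label{eq:F1}\\
\nrm{U^TVR_1-ES_1}\le15u,\qquad \nrm{U^TVR_1}\le27\sqrt s\,u. \label{eq:UVR}
\end{gather}
If the guard is applied, then $\smin(R_1)\ge0.98\,\delta$.
\end{lemma}

\pf
By (\ref{eq:E1}), $Y_0$ differs from $B-US_1$ by at most $2.1u$. Since
\[
B-US_1=(I-UU^T)B-U(S_1-U^TB),
\]
we get $\nrm{Y_0}\le1.001$. By (\ref{eq:E4}) and (\ref{eq:E5}), $\nrm Z\nrm W\le(1+u)^2\delta\le\delta+0.01u$. So $\nrm{Y_1}\le1.006$, and forming $Y_1$ and factoring it each contribute an error of at most $1.1u$. Thus
\begin{equation}
\nrm{VR_1-(Y_0+ZW)}\le2.2u.
\label{eq:VR}
\end{equation}
This gives (\ref{eq:F1}) and the bound on $\nrm{R_1}$. Multiplying (\ref{eq:F1}) by $U^T$ yields
\[
U^TVR_1=ES_1+(U^TB-S_1)+U^TZW+U^TF_1.
\]
The last three terms have norms at most $10u$, $0.01u$ and $4.4u$, and $\nrm{ES_1}\le1.001\,\omega$. This proves (\ref{eq:UVR}).

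Suppose the guard is applied. We have $\nrm{M-Z^TY_0}\le1.01u$ and $\nrm{(I-Z^TZ)W}\le0.01u$. By (\ref{eq:VR}), $Z^TVR_1$ is within $3.3u$ of $M+W$. By (\ref{eq:E5}), $M+W$ is within $1.1u$ of $\tilde M+\tilde W$. Therefore
\[
(1+u)\,\smin(R_1)\ge\smin(Z^TVR_1)\ge\delta-5u,
\]
and $\delta\ge400u$ completes the proof.
\qed

The second pass multiplies the existing loss of orthogonality by about $\nrm{S_2}$.

\begin{lemma}
\label{lem:second}
Assume \eqref{eq:H} and $\tau=\nrm{S_2}\le1/12$. Then the step runs to completion, the singular values of $R_2$ lie in $[0.99,1.001]$, and
\begin{gather}
Q_BR_2=V-US_2+F_2,\qquad \nrm{F_2}\le2.2u, \label{eq:F2}\\
\nrm{U^TQ_B}\le1.02\,\omega\tau+3.4u,\qquad \nrm{I-Q_B^TQ_B}\le0.1\,\omega\tau+8u. \label{eq:new}
\end{gather}
\end{lemma}

\pf
Let $Y=V-US_2$ and $\Gamma=I-S_2^TS_2$, both evaluated exactly. By (\ref{eq:S2}),
\[
Y^TY-\Gamma=(V^TV-I)+\Delta^TS_2+S_2^T\Delta-S_2^TES_2,
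\]
so $\nrm{Y^TY-\Gamma}\le1.2u+\omega\tau^2$. The eigenvalues of $\Gamma$ lie in $[143/144,1]$, so the singular values of $Y$ lie in $[0.996,1.0001]$. Also $\nrm{Y_2-Y}\le1.1u$ by (\ref{eq:E1}).

In Function 2.2, (\ref{eq:E2}) now gives (\ref{eq:F2}), the range of the singular values of $R_2$, and the second bound in (\ref{eq:new}).

In Function 2.5, $\Gamma$ is formed with error at most $1.01u$. By (\ref{eq:E3}) the Cholesky factorization succeeds and $\nrm{R_2^TR_2-\Gamma}\le2.1u$, which locates the singular values of $R_2$. Again by (\ref{eq:E3}),
\[
0.99\nrm{Q_B}\le\nrm{Y_2}+1.001u\nrm{Q_B}.
\]
So $\nrm{Q_B}\le1.02$, the solve has residual at most $1.1u$, and (\ref{eq:F2}) holds. The matrix
\[
R_2^T(I-Q_B^TQ_B)R_2=R_2^TR_2-(Y+F_2)^T(Y+F_2)
\]
has norm at most $2.1u+(1.2u+\omega\tau^2)+4.5u$. Dividing by $0.99^2$ gives the second bound in (\ref{eq:new}).

In both cases $U^TQ_BR_2=ES_2-\Delta+U^TF_2$. This has norm at most $\omega\tau+3.31u$, which gives the first bound in (\ref{eq:new}).
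\qed

It remains to treat the residual and the recurrence for $S_1$.

\begin{lemma}
\label{lem:resid}
Under the hypotheses of Lemma \ref{lem:second},
\begin{equation}
\nrm{B+ZW-US_B-Q_BR_B}\le9u.
\label{eq:stepres}
\end{equation}
If the next block $B'$ satisfies $\nrm{B'}\le1$, then the next $S_1$ is within $10u$ of $(U,\ Q_B)^TB'$.
\end{lemma}

\pf
By (\ref{eq:F1}) and (\ref{eq:F2}),
\[
U(S_1+S_2R_1)+Q_BR_2R_1=B+ZW+F_1+F_2R_1,
\]
and $\nrm{F_1+F_2R_1}\le6.6u$. The rounding errors in $S_B$ and $R_B$ each add at most $1.1u$. This proves (\ref{eq:stepres}).

For Function 2.2 the second claim follows from (\ref{eq:E1}). In Function 2.5, scaling columns by powers of two commutes with rounding, so we may regard $H$, $J$ and $K$ as computed from $B'$. Then $\nrm{H-U^TB'}\le1.1u$, and $\nrm{J-V^TB'}\le u$ by Lemma \ref{lem:fused}. Hence $\mathrm{fl}(J-S_2^TH)$ is within $2.2u$ of $(V-US_2)^TB'$, and by (\ref{eq:F2}) it is within $4.4u$ of $R_2^TQ_B^TB'$. As for $Q_B$ above, $\nrm K\le1.02$ and the solve has residual at most $1.1u$. Thus $\nrm{K-Q_B^TB'}\le5.5u/0.99\le6u$. The errors in $H$ and $K$ total at most $7.1u$.
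\qed

\subsection{Error Bounds for Functions 2.3 and 2.5}

Let $t_k=p_1+\cdots+p_k$. Write $\hat Q_k=(Q_1,\ldots,Q_k)$ and $\hat R_k$ for the factors after $k$ steps, $E_k=I-\hat Q_k^T\hat Q_k$, and $\tau_k$ for $\nrm{S_2}$ in step $k$. As in \cite{BaSm13}, we add the errors of the steps in squares.

\begin{lemma}
\label{lem:sum}
Suppose that \eqref{eq:H} holds in steps $1,\ldots,k$ and that
\begin{equation}
\tau_1^2+\cdots+\tau_k^2\le1/144.
\label{eq:crit}
\end{equation}
Then $\nrm{E_k}\le\omega$ and $\nrmF{E_k}\le\sqrt p\,\omega$. If the next block has norm at most $1$, then \eqref{eq:H} holds in step $k+1$.
\end{lemma}

\pf
Let $g_j=\nrm{\hat Q_{j-1}^TQ_j}$ and $f_j=\nrm{I-Q_j^TQ_j}$. Partitioning $E_j$ into four blocks gives
\[
\nrm{E_j}^2\le\nrm{E_{j-1}}^2+2g_j^2+f_j^2,\qquad
\nrmF{E_j}^2\le\nrmF{E_{j-1}}^2+p(2g_j^2+f_j^2).
\]
By (\ref{eq:new}), (\ref{eq:crit}) and the triangle inequality,
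\begin{align*}
\Big(\sum_{j\le k} g_j^2\Big)^{1/2}&\le1.02\,\omega/12+3.4\sqrt s\,u\le4.4\sqrt s\,u,\\
\Big(\sum_{j\le k} f_j^2\Big)^{1/2}&\le0.1\,\omega/12+8\sqrt s\,u\le8.1\sqrt s\,u.
\end{align*}
Since $2(4.4)^2+(8.1)^2<11^2$, both bounds on $E_k$ follow. Lemma \ref{lem:resid} supplies the rest of (\ref{eq:H}).
\qed

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:E1}--\eqref{eq:E5}. For every $A\in\Real^{m\times n}$, $m\ge n$, Functions 2.3 and 2.5 run to completion, and the computed factors satisfy \eqref{eq:orth} and \eqref{eq:res}.

This remains true if the guard is skipped in steps where the unguarded $R_1$ satisfies $\smin(R_1)\ge\delta$. For the columns of those blocks, $\nrm{a_j-Qr_j}\le36\sqrt p\,u\nrm{a_j}$.
\end{theorem}

\pf
Condition (\ref{eq:H}) holds in step $1$, where $U$ is empty. Suppose it holds in steps $1,\ldots,k$. In each of them $\smin(R_1)\ge0.98\,\delta$, by Lemma \ref{lem:first} or by assumption. Then (\ref{eq:S2}) and (\ref{eq:UVR}) give
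\[
\tau_j\le\frac{27\sqrt s\,u}{0.98\cdot400\,su}+1.1u\le\frac1{12\sqrt s},\qquad j\le k.
\]
So (\ref{eq:crit}) holds, and Lemma \ref{lem:sum} continues the induction. For $k=s$ it gives (\ref{eq:orth}).

By (\ref{eq:stepres}), the residual of each scaled block has norm at most $\delta+10u\le410\,su$, and at most $9u$ if the guard is skipped. The vector $a_j-Qr_j$ is a column of that residual multiplied by $d_j\le4\sqrt p\,\nrm{a_j}$.
\qed

Function 2.5 needs $A_{k+1}$ before $V$ and $Q_k$ are formed. That rules out the Arnoldi process, where $A_{k+1}$ is generated from them. Computing $S_1$ directly removes the restriction at the price of a second synchronization. Alternatively, Function 2.3 can be placed in the tree of Dreier and Engwer \cite{DrEn22}, as follows. An unconditional routine is essential here, because the rows on one processor can be rank deficient even when $A$ is well conditioned.

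Every node runs its own copy of Function 2.3. A leaf factors its rows of $A$. An interior node factors the $2n\times n$ matrix obtained by interleaving the rows of the triangular factors of its children. The first $t_k$ columns of this matrix vanish below row $2t_k$, and the guard changes only the first $t_k$ rows. We therefore perform step $k$ on the first $2t_k$ rows and pad the result with zeros, which preserves all our error bounds. Let $R$ be the triangular factor at the root. Let $Q$ be the product of the left orthogonal factors, evaluated from the root to the leaves.

Because of the zero pattern, $Q_k$ involves only the first $t_k$ columns of the factor at each node. So when $A_k$ arrives, one sweep up the tree yields block column $k$ of $R$, and one sweep down yields $Q_k$ explicitly. The messages have $O(t_kp_k)$ words and $A_{k+1}$ is not used. The cost is $5mn^2+O(mnp+Pn^3)$ operations and the storage of the local bases.

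\begin{theorem}
\label{thm:tree}
There is an absolute constant $c$ such that, if $c(h+1)\sqrt p\,su\le1$, the tree version satisfies, for every $A$ and $j$,
\[
\nrm{I-Q^TQ}\le c(h+1)\sqrt{ps}\,u,\qquad
\nrm{a_j-Qr_j}\le c(h+1)\sqrt p\,su\,\nrm{a_j}.
\]
\end{theorem}

\pf
Define $G^{(l)}$ and $T^{(l)}$ as in the proof of Lemma \ref{lem:fused}, absorbing the row interleavings into $G^{(l)}$. Thus $T^{(-1)}=A$ and $T^{(h)}=R$. Put $\rho=1640\sqrt p\,su$. Theorem \ref{thm:main}, applied at each node, gives
\[
\nrm{I-(G^{(l)})^TG^{(l)}}\le\omega,\qquad
\nrm{(T^{(l-1)}-G^{(l)}T^{(l)})e_j}\le\rho\nrm{T^{(l-1)}e_j}.
\]
For $c$ large, all partial products of the $G^{(l)}$ have norm at most $2$, and $\nrm{T^{(l)}e_j}\le2\nrm{a_j}$. By telescoping, the exact product $G=G^{(0)}\cdots G^{(h)}$ satisfies
\[
\nrm{I-G^TG}=O((h+1)\omega),\qquad \nrm{a_j-Gr_j}=O((h+1)\rho)\nrm{a_j}.
\]
In forming one block column of $Q$, each level multiplies a matrix $C$ with at most $p$ columns by $G^{(l)}$. Adding the bounds (\ref{eq:E1}) for its nodes in squares bounds the error by $2u\nrmF C\le2\sqrt p\,u\nrm C$. Each block column of $Q-G$ thus has norm $O(h\sqrt p\,u)$, and $\nrm{Q-G}=O(h\sqrt{ps}\,u)$. Both claims follow.
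\qed

\subsection{Error Bounds Without the Guard}

Criterion (\ref{eq:crit}) asks only that the $\tau_k$ be small on average. If $A$ is well conditioned, only a few of its blocks can be aligned with the dominant directions of $E_k$. This leads to a better condition for the original algorithm.

\begin{theorem}
\label{thm:kappa}
Assume \eqref{eq:E1}--\eqref{eq:small}, and let $A$ have full column rank with
\[
1300\sqrt{ps}\,u\,\kappa_2(A)\le1.
\]
Then BCGS2 produces factors with $\nrm{I-Q^TQ}\le11\sqrt s\,u$ and $\nrm{A-QR}\le9\sqrt s\,u\nrm A$. So does Function 2.5 with the guard and the scaling omitted.
\end{theorem}

\pf
The error bounds for the operations are homogeneous in $A$, so we may take $\nrm A=1$. Let $\mu=\smin(A)\ge1300\sqrt{ps}\,u$. Suppose that (\ref{eq:H}) holds in steps $1,\ldots,k$ and that (\ref{eq:crit}) holds for $k-1$. We prove (\ref{eq:crit}) for $k$. Lemma \ref{lem:sum} then continues the induction, and together with (\ref{eq:stepres}) it gives the theorem. A superscript $(j)$ marks a quantity from step $j\le k$.

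By (\ref{eq:stepres}) and (\ref{eq:F1}), $(A_1,\ldots,A_j)$ is within $9\sqrt s\,u$ of
\[
(\hat Q_{j-1},\ V^{(j)})\begin{pmatrix}\hat R_{j-1}&S_1^{(j)}\\0&R_1^{(j)}\end{pmatrix}.
\]
The left factor has norm at most $1.42$. The smallest singular value of the right factor is at most that of $R_1^{(j)}$. Hence
\begin{equation}
\smin(R_1^{(j)})\ge(\mu-9\sqrt s\,u)/1.42\ge2\mu/3.
\label{eq:R1low}
\end{equation}

Let $\xi_j=\nrm{\hat Q_{j-1}^TV^{(j)}R_1^{(j)}}$, so $\xi_j\le27\sqrt s\,u$ by (\ref{eq:UVR}). For $j<k$, (\ref{eq:S2}) and (\ref{eq:E1}) give
\[
\nrm{S_B^{(j)}-S_1^{(j)}}\le\xi_j+3u\le30\sqrt s\,u.
\]
Since $30\sqrt s\,u\,\omega\le u$, the first bound in (\ref{eq:UVR}) yields
\[
\xi_j\le\nrm{E_{j-1}S_B^{(j)}}+16u,\qquad j<k.
\]

Let $N$ be $\hat R_{k-1}$ with its diagonal blocks set to zero. The residual and orthogonality bounds for $k-1$ steps give $\nrm{\hat R_{k-1}}\le1.001$, so $\nrm N\le2.002$. The matrix $E_{j-1}S_B^{(j)}$ consists of the first $t_{j-1}$ rows of block column $j$ of $E_{k-1}N$. Therefore, by Lemma \ref{lem:sum},
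\[
\Big(\sum_{j<k}\nrm{E_{j-1}S_B^{(j)}}^2\Big)^{1/2}\le\nrmF{E_{k-1}}\nrm N\le23\sqrt{ps}\,u.
\]
It follows that $(\sum_{j\le k}\xi_j^2)^{1/2}\le(23+16+27)\sqrt{ps}\,u$. By (\ref{eq:S2}) and (\ref{eq:R1low}),
\[
\Big(\sum_{j\le k}\tau_j^2\Big)^{1/2}\le\frac{99\sqrt{ps}\,u}{\mu}+1.1\sqrt s\,u<\frac1{12},
\]
which is (\ref{eq:crit}).
\qed

\subsection{Interpreting the Bounds}

For $p=1$ we have $s=n$ and $u=O(m\sqrt n\,\eps)$. Theorem \ref{thm:main} gives, for every $A$, a loss of orthogonality $O(mn\eps)$ and a columnwise backward error $O(mn^{3/2}\eps)$. The first has the same order as the conditional bound of \cite{BaSm13}. The second has the same order as the standard bound for Householder Q--R with an explicit $Q$ \cite[\S19.3]{Hig02}. Theorem \ref{thm:kappa} needs $mn\eps\kappa_2(A)$ to be small, whereas deducing (\ref{eq:BS}) from the condition number needs $mn^{3/2}\eps\kappa_2(A)$ to be small.

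The next theorem shows that, for $p=1$, the powers of $s$ in (\ref{eq:orth}), in $\delta$, and in the hypothesis of Theorem \ref{thm:kappa} cannot be improved from our error assumptions. It concerns errors that these assumptions permit, not a particular rounding rule.

\begin{theorem}
\label{thm:sharp}
Let $p=1$, and let $s=n$ be even and satisfy \eqref{eq:small} and $s\ge\max\{40,\,4\log_2\log_2(1/u)\}$. There is a matrix $A$ with $\kappa_2(A)\le40/(\sqrt s\,u)$, and an execution of BCGS2 obeying \eqref{eq:E1} and \eqref{eq:E2}, in which $r_{jj}\ge(su/20)\nrm{a_j}$ for all $j$ and
\[
\nrm{I-Q^TQ}>1/4.
\]
The same loss can occur in Function 2.3 if $\delta$ is lowered to $su/80$ or less. With $\delta=400\,su$, a loss of at least $\sqrt{s/2}\,u$ can occur.
\end{theorem}

\pf
Put $\nu=s/2$ and $\theta=su/20$, and let
\[
a_1=\sqrt s\,e_1,\qquad a_j=e_j\quad(2\le j\le\nu+1),\qquad a_j=\tfrac12e_1+\theta e_j\quad(j>\nu+1).
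\]
The leading $s\times s$ block of $A$ is a diagonal matrix plus off-diagonal entries in the first row, and so is its inverse. Bounding the two parts separately gives $\nrm A\le(1+8^{-1/2})\sqrt s$ and $\nrm{A^+}\le(1+8^{-1/2})/\theta$. This proves the bound on $\kappa_2(A)$.

Let every operation be exact, except that in steps $j=2,\ldots,\nu+1$ the second \textbf{local\_qr}, whose input is $e_j$, returns $e_j+ue_1$ and $R_2=1$. This obeys (\ref{eq:E2}) and makes $\nrm{E_{\nu+1}}\ge\sqrt\nu\,u$. After $t$ steps the range of $\hat Q_t$ is ${\cal E}_t=\mathrm{span}(e_1,\ldots,e_t)$. The projections do not change the component along $e_{t+1}$, so $r_{jj}\ge\theta\nrm{a_j}$ for all $j$.

In Function 2.3 the guard has $Z=\pm e_{t+1}$. Hence $|M|\ge1/4$ in the first $\nu+1$ steps, so $W=0$ there, which proves the last claim. Afterwards $|M|\ge\theta/4$, so for $\delta\le su/80$ the guard never acts and $Q$ is the same as for BCGS2.

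Suppose now that $\nrm{E_s}\le1/4$. For $\nu+1\le t\le s$ let $\Pi=I-\hat Q_t\hat Q_t^T$ and $w_t=\nrm{\Pi e_1}^2$. The restriction of $\Pi$ to ${\cal E}_t$ has the same eigenvalues as $E_t$, and so has norm at most $1/4$. Thus $w_t\le1/16$. By construction $w_{\nu+1}\ge\nu u^2$.

For $t<s$ the next column is $q=y/\nrm y$, where $y=\frac12\Pi^2e_1+\theta e_{t+1}$. Since $\nrm{\hat Q_t^Tq}\le1/4$ and $\smin^2(\hat Q_t)\ge3/4$, the component of $q$ in ${\cal E}_t$ has squared norm at most $1/12$. Hence $\nrm y^2\le12\theta^2/11$. Put $\beta=q^Te_1=w_t/(2\nrm y)$. Then
\[
|q^T\Pi e_1|=|e_1^T\Pi^3e_1|/(2\nrm y)\le\beta/4,
\]
and so
\[
w_{t+1}=\nrm{\Pi e_1-\beta q}^2\ge w_t+\beta^2/2\ge w_t+w_t^2/(9\theta^2).
\]
The numbers $v_t=w_t/(9\theta^2)$ therefore satisfy $v_{t+1}\ge v_t+v_t^2$ and $v_{\nu+1}\ge200/(9s)$.

While $v_t\le2$, each step lowers $1/v_t$ by at least $1/3$. So $v_t>2$ within $0.135\,s$ steps. After that $v_t$ is at least squared in each step, and it exceeds $u^{-2}$ within $2+\log_2\log_2(1/u)\le2+s/4$ more steps. Since $\nu+1+0.135\,s+2+s/4\le s$, some $t\le s$ has $w_t>9\theta^2/u^2>1$. This contradicts $w_t\le1/16$.
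\qed

Finally, in actual floating point arithmetic the original algorithm does need a hypothesis, and repeating the projection is no substitute for the guard. He and Shao \cite{HeSh26} report a failure of BCGS2 at a condition number near $10^{30}$, which a third pass cures. In the following example the condition number is only of order $\eps^{-1}$, and no further pass helps.

\begin{theorem}
\label{thm:ieee}
Use IEEE double precision, $\eps=2^{-53}$, with rounding to nearest and no fused operations. Normalize a vector by dividing it by the square root of its sum of squares. Let
\[
A=\begin{pmatrix}1-\eps&1\\1-2\eps&1\end{pmatrix}.
\]
Then $\kappa_2(A)<4/\eps$, and classical Gram--Schmidt with any positive number of passes, each followed by normalization, returns $q_2=q_1$.
\end{theorem}

\pf
We have $\det A=\eps$ and $\nrmF A^2<4$, which gives the bound on $\kappa_2(A)$. Write $2^{52}\sqrt2=\ell+\phi$ with $\ell$ an integer and $\phi=0.5646\ldots$, and let $c=\ell\eps$. Note that $(\ell+\phi)^2=1/(2\eps^2)$. Machine numbers have spacing $\eps$ in $[1/2,1]$ and $2\eps$ in $[1,2]$.

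The computed sum of squares of $a_1$ is $2-6\eps$. Its square root is $(\ell-0.496\ldots)\,2\eps$, which rounds to $2c$. The two quotients are $(\ell+0.42\ldots)\eps$ and $(\ell-0.28\ldots)\eps$. Hence $q_1=(c,c)^T$.

If $x$ is a power of two, the computed norm of $(x,x)^T$ is $2(\ell+1)\eps x$, and both quotients are $(\ell+0.12\ldots)\eps$. So $(x,x)^T$ is also normalized to $q_1$.

The first pass on $a_2$ computes the inner product $2c$. The product $2c^2=1-(1.59\ldots)\eps$ rounds to $1-2\eps$. The projected vector is thus $(2\eps,2\eps)^T$, and it is normalized to $q_1$.

A pass applied to $q_1$ computes the inner product $1-2\eps$. The product $c(1-2\eps)=(\ell-1.41\ldots)\eps$ rounds to $c-\eps$. The projected vector is $(\eps,\eps)^T$, and it is again normalized to $q_1$.
\qed

\section{Conclusions}
\label{sec:concl}

With the guard, two block classical Gram--Schmidt projections give a nearly left orthogonal $Q$ and a small columnwise residual for every matrix. One synchronization per block is enough, either with one block of look-ahead or with a tree of local bases. Without the guard, BCGS2 is stable when $\sqrt{ps}\,u\,\kappa_2(A)$ is small, and it can fail completely when $\kappa_2(A)$ is of order $\eps^{-1}$.

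The guard raises the residual bound by a factor of order $s$ in the blocks where it acts. Theorem \ref{thm:sharp} shows that, in the normwise error model, its level cannot be lowered by more than a constant factor. We have not determined whether the factor $\sqrt p$ in Theorem \ref{thm:kappa} is necessary. Our constants are worst case ones, and we have not studied experimentally how small $\delta$ may be taken in practice.

\end{document}
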